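# Tight complexity bounds for modal logic with recursion via translations and Horn closures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aceto, Achilleos, Anastasiadi, Francalanza and Ingólfsdóttir gave a 2EXP upper bound for satisfiability in multi-agent modal logics with fixed points and frame conditions among $D,T,B,4,5$. We lower this bound to EXP, which is optimal, and prove the same bound for finite satisfiability. We then show that satisfiability stays in EXP when each agent is constrained by an arbitrary finite set of equality-free universal Horn clauses, with or without seriality. For such clauses, this confirms a decidability conjecture of Michaliszyn, Otop and Kieroński, even in the presence of fixed points. With one agent, each of these logics is NP-, PSPACE- or EXP-complete, and we determine which. If equality is allowed, the multi-agent problem can be undecidable.

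## 1 Introduction

This paper is about multi-agent modal logics with least and greatest fixed points, in which each agent's accessibility relation must satisfy its own frame conditions. Such logics can speak about time, belief and common knowledge together. We ask how hard their satisfiability problem is.

For the classical conditions $D,T,B,4,5$, the complexity without recursion is well understood [Lad77, HM92]. With recursion, symmetry and the Euclidean condition can destroy the finite-model property [DL13, DL15]. Aceto et al. [AAAFI24] proved an EXP bound for conditions among $D,T,4$ and a 2EXP bound in general. They left open the exact complexity of the multi-agent logics with $B$ or $5$. For finite symmetric frames, D'Agostino and Lenzi [DL15] gave a 2EXP upper bound and an EXP lower bound.

The conditions $T,B,4,5$ are universal Horn sentences. Hemaspaandra and Schnoor [HS08] conjectured that recursion-free, single-agent modal logic is decidable over every class of frames defined by such sentences. Michaliszyn, Otop and Kieroński [MO12, MOK15] proved this and classified the complexity. They also showed that Horn clauses that mix two relations can cause undecidability, and they conjectured that decidability is retained when each clause mentions only one relation; see also the recent account in [Mic26]. We know of no earlier decidability result for fixed points over arbitrary Horn conditions, even for one agent.

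We prove the following.

- For every classical logic, satisfiability and finite satisfiability are in EXP. Both are EXP-complete unless there is a single agent and it has condition $4$ or $5$ (Corollary 3.4).
- Our main result is that satisfiability is in EXP for *every* assignment of equality-free Horn conditions to the agents (Theorem 5.4). This proves the conjecture above for equality-free clauses, for local and for global satisfiability. Equality cannot be added to the theorem (Proposition 5.5).
- With one agent, every such logic is NP-, PSPACE- or EXP-complete, according to an explicit criterion (Theorem 6.1).

The first result is a short consequence of theorems of Vardi [Var98] and Bojańczyk [Boj02] on the two-way $\mu$-calculus. It uses the familiar description of frame conditions by regular expressions with converse, as in [DN05]. General Horn conditions have no such description. For them, we show that the Horn closure of any forest can be defined in monadic second-order logic (MSO), after a rearrangement of the forest. The use of closures of trees comes from [HS08, MO12], and our case distinction is close to that of [MO12].

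Section 2 collects definitions and known results, and Section 3 treats the classical logics. Section 4 describes Horn closures of forests, and Section 5 derives the general upper bound. Section 6 classifies the single-agent logics. Section 7 summarizes the bounds and lists open problems.

## 2 Definitions and Background

### 2.1 The Logics

Fix a finite set of agents. Formulas are given by

$$\varphi::=p\mid\neg p\mid \mathtt{tt}\mid\mathtt{ff}\mid X\mid\varphi\land\varphi\mid\varphi\lor\varphi\mid\langle\alpha\rangle\varphi\mid[\alpha]\varphi\mid\mu X.\varphi\mid\nu X.\varphi$$

and have their usual meaning on Kripke models $(W,(R_\alpha)_\alpha,V)$. Input formulas are closed, and each variable has a unique binder. As in [AAAFI24], $|\varphi|$ is the number of distinct subformulas, so a repeated subformula is stored once. The formula $\mathsf{Inv}(\varphi)=\nu X.(\varphi\land\bigwedge_\alpha[\alpha]X)$ says that $\varphi$ holds at all reachable states.

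**Definition 2.1.** A *Horn clause* is a sentence $\forall\bar x\,(A_1\land\dots\land A_m\to A)$, where $m\ge0$ and each $A_i$ has the form $xRy$. Either $A$ has this form too, and the clause is *definite*, or $A=\bot$, and the clause is *negative*. The clause is *connected* if $A_1,\dots,A_m$, read as undirected edges, connect all its variables.

A *Horn condition* is a finite set of Horn clauses. A *Horn logic* $\mathbf L$ assigns a Horn condition $H_\alpha$ to each agent $\alpha$, and may also require some relations to be serial. An $\mathbf L$-model is a model whose relations meet these requirements. We assume that $\mathbf L$-models exist.

We call $\mathbf L$ *classical* if each agent's requirements are among seriality ($D$), reflexivity ($T$), symmetry ($B$), transitivity ($4$) and the Euclidean condition ($5$). These are the logics of [AAAFI24], and their clauses are connected. Throughout, the logic is fixed and the formula is the input.

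Horn clauses survive restriction to a set of states, in particular to the reachable ones. Hence seriality can be replaced by conjuncts $\mathsf{Inv}(\langle\alpha\rangle\mathtt{tt})$, also over finite models. **In proofs of upper bounds we therefore assume that seriality is not required.**

The *two-way $\mu$-calculus* adds the converse modalities $\langle\alpha^-\rangle$ and $[\alpha^-]$. A *program* is a regular expression over agents, their converses, and propositional tests $\theta?$. Programs can be used as modalities through

$$\langle\pi\pi'\rangle\psi=\langle\pi\rangle\langle\pi'\rangle\psi,\qquad\langle\pi\cup\pi'\rangle\psi=\langle\pi\rangle\psi\lor\langle\pi'\rangle\psi,$$
$$\langle\pi^*\rangle\psi=\mu Z.(\psi\lor\langle\pi\rangle Z),\qquad\langle\theta?\rangle\psi=\theta\land\psi,$$

and dually for boxes. Given a program $\pi_\alpha$ for each agent, let $\varphi[\pi]$ be the result of replacing each $\alpha$ in $\varphi$ by $\pi_\alpha$. It has size $O(|\varphi|\max_\alpha|\pi_\alpha|)$. It holds exactly where $\varphi$ holds in the model whose relations are those defined by the $\pi_\alpha$.

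### 2.2 Known Results

The *evaluation game* has positions $(s,\psi)$, where $s$ is a state and $\psi$ a subformula. Verifier moves at disjunctions and diamonds, and Refuter at conjunctions and boxes. Fixed points and variables are unfolded, and literals and constants end the play. Verifier wins an infinite play if the outermost variable that recurs is bound by $\nu$. This is a parity game, and the winner of an infinite play depends only on its sequence of formulas.

**Theorem 2.2** ([EJ91]). *A formula $\varphi$ holds at $s$ if and only if Verifier wins from $(s,\varphi)$. In every parity game she has a positional strategy that wins from all her winning positions.*

**Theorem 2.3** ([Lad77, FL79, Koz88]). *For one agent and arbitrary frames, satisfiability is PSPACE-hard without fixed points and EXP-hard with them. Every satisfiable formula has a finite model.*

A *binary tree* is a nonempty prefix-closed subset of $\{0,1\}^*$ with labelled nodes. We view it as a model with agents $0$ and $1$.

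**Theorem 2.4** ([Var98, Boj02]). *Let $\theta$ be a two-way formula.*

1. *Its satisfiability and its finite satisfiability can be decided in time $2^{|\theta|^{O(1)}}$.*
2. *The binary trees whose root satisfies $\theta$ are recognized by a nondeterministic parity automaton with polynomially many priorities, whose states are strings of length polynomial in $|\theta|$. Its initial states, transitions and priorities can be recognized in polynomial space, and its emptiness can be decided in time $2^{|\theta|^{O(1)}}$.*

Both parts go through an alternating automaton with one state per subformula, so shared subformulas cause no difficulty. For finite models, see also [BB12, Theorem 2] and [GL26, Theorem 14]. The automaton in (2) is the one Vardi constructs. A state consists of a local strategy, a summary of detours, and a state of a word automaton determinized as in [Pit07].

**Theorem 2.5** ([Rab69, Niw88, EJ91]). *MSO sentences, nondeterministic parity automata, and $\mu$-calculus formulas evaluated at the root define the same sets of binary trees.*

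**Theorem 2.6** ([Kru60]). *In every infinite sequence of finite rooted trees labelled from a finite set, some tree has an injective, label-preserving map into a later tree that sends proper ancestors to proper ancestors.*

### 2.3 Background on Closures and Forests

For a directed graph $G$ and a Horn condition $H$, the *closure* $G^H$ is obtained by adding to $G$ the least set of edges that makes the definite clauses true.

**Lemma 2.7.**

1. *Every homomorphism $G\to K^H$ is also a homomorphism $G^H\to K^H$.*
2. *If $G$ has a homomorphism to a graph that satisfies $H$, then $G^H$ satisfies $H$.*
3. *Every edge of $G^H$, and every violation of a negative clause in $G^H$, already occurs in the closure of a finite subgraph of $G$.*

*Proof.* The preimage of the edge relation of $K^H$ contains the edges of $G$ and satisfies the definite clauses. This gives (1). Part (2) follows, since homomorphisms preserve violations of negative clauses. Part (3) holds because derivations are finite. ∎

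A *forest* is a countable disjoint union of rooted trees, with edges directed away from the roots. The *depth* $\mathrm{d}(u)$ of a node is its distance from its root. Its *height* is the supremum of the lengths of the paths that start at $u$. A node is *below* $u$ if it is $u$ or a descendant of $u$.

In a labelled forest, the *type* of a node of finite height is its label together with the set of types of its children. For finitely many labels and bounded height there are finitely many types. If $u$ and $u'$ have the same type, then every child of $u$ can be sent to a child of $u'$ of the same type. So type-preserving homomorphisms can be extended from the top down.

Let $\mathcal T$ be a tree with a valuation and with edges labelled by agents. Let $F_\alpha$ be the forest of all its nodes and its $\alpha$-edges. We write $\mathcal T^{\mathbf L}$ for the model with relations $F_\alpha^{H_\alpha}$.

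**Lemma 2.8.** *Let $\varphi$ be $\mathbf L$-satisfiable. Then there is such a tree $\mathcal T$, with at most $|\varphi|$ children per node, for which $\mathcal T^{\mathbf L}$ is an $\mathbf L$-model. Moreover, there are sets $\mathrm{tp}(u)$ of subformulas and a positional strategy $\sigma$ in $\mathcal T^{\mathbf L}$ such that:*

- *$\varphi\in\mathrm{tp}(u)$ for the root $u$;*
- *$\sigma$ wins from every position $(u,\psi)$ with $\psi\in\mathrm{tp}(u)$, and its plays stay among these positions;*
- *for $\langle\alpha\rangle\psi\in\mathrm{tp}(u)$, $\sigma$ moves to an $\alpha$-child of $u$.*

*Proof.* Take an $\mathbf L$-model of $\varphi$ and a strategy as in Theorem 2.2. We build $\mathcal T$ together with a map $h$ into this model. The root is sent to a state that satisfies $\varphi$. A node $u$ has the valuation of $h(u)$, and $\mathrm{tp}(u)$ is the set of those $\psi$ for which $(h(u),\psi)$ is winning. For each $\langle\alpha\rangle\psi\in\mathrm{tp}(u)$, give $u$ an $\alpha$-child, and send it to the state that the strategy chooses.

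By Lemma 2.7, $\mathcal T^{\mathbf L}$ is an $\mathbf L$-model and $h$ preserves its edges. Let $\sigma$ copy the given strategy. Then $h$ maps plays of $\sigma$ to winning plays. ∎

## 3 Complexity Through Translations

### 3.1 Translating Towards the Two-Way $\mu$-Calculus

**Translation 3.1.** Let $\mathbf L$ be classical and let $\alpha$ be an agent. Put $\rho=\alpha\cup\mathtt{tt}?$ if $\alpha$ has condition $T$, and $\rho=\alpha$ otherwise. Let $\rho^-$ be the converse of $\rho$, and let $\tau=\rho\cup\rho^-$. We translate $\varphi$ to $\varphi[\pi]$, where $\pi_\alpha$ is as follows.

| Conditions of $\alpha$ among $B,4,5$ | $\pi_\alpha$ |
|---|---|
| none | $\rho$ |
| $B$ | $\tau$ |
| $4$ | $\rho\rho^*$ |
| $5$ | $\rho\cup\rho^-\tau^*\rho$ |
| $4$ and $5$ | $\tau^*\rho$ |
| $B$ and at least one of $4,5$ | $\tau\tau^*$ |

**Theorem 3.2.** *A formula $\varphi$ is (finitely) $\mathbf L$-satisfiable if and only if $\varphi[\pi]$ is (finitely) satisfiable.*

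*Proof.* It suffices to show two things: $\pi_\alpha$ always defines a relation that meets the conditions of $\alpha$, and it defines $R_\alpha$ itself when $R_\alpha$ meets them. Every row contains $\rho$, which takes care of $T$. The first three rows are immediate. So is the last, because a symmetric relation is transitive exactly when it is Euclidean.

For the other two rows, let $S$ be the relation defined by $\rho$, and let $U$ be its range. The program $\tau^*\rho$ relates $u$ to $v$ exactly when they lie in the same weak component of $S$ and $v\in U$. The program $\rho^-\tau^*\rho$ also requires $u\in U$. So both rows give Euclidean relations, and $\tau^*\rho$ is transitive.

Now let $S$ be Euclidean. Then $S$ is an equivalence relation on $U$. If $aSb$, then all successors of $a$ and of $b$ lie in the class of $b$. So each weak component contains at most one class, and $\rho^-\tau^*\rho$ adds nothing to $S$. Every state of a component that contains a class has a successor in that class. If $S$ is also transitive, that state is therefore related to the whole class, and $\tau^*\rho$ adds nothing either. ∎

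### 3.2 Embedding the $\mu$-Calculus

For $m\ge 3$ and fresh propositional variables $\ell_0,\dots,\ell_{m-1}$, let

$$\kappa_m=\bigcup_{i<m}\ell_i?\;\alpha\;\ell_{(i+1)\bmod m}?.$$

The use of three cyclic markers to hide loops and reversed edges is taken from [AAAFI24].

**Proposition 3.3.** *$\mathbf L$-satisfiability is EXP-hard in each of the following cases.*

1. *Two distinct agents $\alpha,\beta$ have only connected clauses, and each of them has an edge in some $\mathbf L$-model.*
2. *$\mathbf L$ is classical and has one agent, whose conditions are among $D,T,B$.*

*For classical $\mathbf L$, the same holds for finite satisfiability.*

*Proof.* We reduce from the one-agent $\mu$-calculus by a map $\varphi\mapsto\varphi[\pi]$. Any model of $\varphi[\pi]$ gives a model of $\varphi$. For the converse, let $\mathcal M$ be a finite model of $\varphi$.

(1) Let $\pi=\alpha\,q?\,\beta\,p?$, with $p,q$ fresh. Mark the states of $\mathcal M$ with $p$. Replace each edge $(s,t)$ by a new state $[s,t]$ marked $q$, an $\alpha$-edge from $s$ to $[s,t]$, and a $\beta$-edge from $[s,t]$ to $t$. Then, for each serial agent $\gamma$, keep giving a fresh unmarked $\gamma$-successor to every state that lacks one.

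The graph of each agent has a homomorphism to that agent's relation in some $\mathbf L$-model: send all its edges between marked states to one edge, and follow the fresh edges by seriality. By Lemma 2.7(2), taking closures gives an $\mathbf L$-model. Connected clauses never join different weak components. The $q$-states in the $\alpha$-component of $s$ are the states $[s,t]$, and the only $p$-state in the $\beta$-component of $[s,t]$ is $t$. So, on the states of $\mathcal M$, the program $\pi$ defines exactly the edges of $\mathcal M$.

For classical $\mathbf L$, omit the fresh successors and replace each relation by the equivalence relation that it generates. The result is finite and satisfies all five conditions.

(2) Let $\pi=\kappa_3$. Take states $(s,i)$ for $i\in\mathbb Z/3$, marked $\ell_i$, with an edge from $(s,i)$ to $(t,i+1)$ for every edge $(s,t)$ of $\mathcal M$. This model is bisimilar to $\mathcal M$. In its reflexive and symmetric closure, $\kappa_3$ defines exactly the edges just listed. ∎

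### 3.3 Complexity Results

Theorems 2.4(1) and 3.2, together with Proposition 3.3, close the gap left in [AAAFI24].

**Corollary 3.4.** *For every classical logic, satisfiability and finite satisfiability are in EXP. Both are EXP-complete unless there is a single agent and it has condition $4$ or $5$.*

## 4 Horn Closures of Forests

We now fix an arbitrary Horn condition $H$. Let $\mathbf Z$ be the graph on the integers with edges $(i,i+1)$. The set of *jumps* of $H$ is

$$J=\{d\mid (0,d)\text{ is an edge of }\mathbf Z^H\}.$$

We have $1\in J$, and $(a,b)$ is an edge of $\mathbf Z^H$ exactly when $b-a\in J$.

**Lemma 4.1.** *Let $F$ be a forest and $(x,y)$ an edge of $F^H$. If $x$ and $y$ lie in different trees, then $J=\mathbb Z$. Otherwise, let $i$ and $j$ be the distances from their last common ancestor to $x$ and to $y$. Then*

$$(b_1+\dots+b_j)-(a_1+\dots+a_i)\in J\quad\text{for all }a_1,\dots,a_i,b_1,\dots,b_j\in J.$$

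*In particular, $\mathrm d(y)-\mathrm d(x)\in J$.*

*Proof.* Any choice of an integer for each root and a jump for each edge determines a homomorphism $F\to\mathbf Z^H$. Apply Lemma 2.7(1). ∎

**Definition 4.2.** The condition $H$ is

- *long* if $J$ contains an integer greater than $1$;
- *layered* if $J=\{1\}$ and $F^H\ne F$ for some forest $F$;
- *local* if, for every forest $F$, each edge of $F^H$ is a loop, an edge of $F$, or the reverse of an edge of $F$.

**Lemma 4.3.** *Exactly one of the three cases holds.*

*Proof.* If $H$ is local, then $J\subseteq\{-1,0,1\}$ by Lemma 2.7(3). If moreover $J=\{1\}$, then $F^H=F$ for all forests by Lemma 4.1. So the cases exclude one another.

Suppose that $H$ is neither long nor local. By Lemma 4.1 there is an edge within one tree with $i+j\ge2$. We have $i\ge1$, since otherwise $j\ge2$ is a jump. For every $a\in J$ we have $j-ia\in J$, so $j-ia\le1$, which forces $a\ge0$. If $0\in J$, the lemma gives $-i\in J$, which we have just excluded. So $J=\{1\}$, and $H$ is layered. ∎

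**Example 4.4.** Reflexivity and symmetry are local. Transitivity and the Euclidean condition are long. The clause $xRy\land xRz\land zRw\to yRw$ is layered. It joins each node of a tree to all nodes of the next level. That relation is not MSO-definable in the tree, which is why the next theorem has to rearrange the forest.

**Theorem 4.5.** *There are a finite alphabet $\Sigma$ and an MSO formula $\mathit{edge}(x,y)$ such that every forest $F$ has a $\Sigma$-labelled forest $F^*$ with these properties.*

1. *$F^*$ consists of the nodes of $F$ and possibly some auxiliary nodes. It has the same roots as $F$, and each node of $F$ keeps its root.*
2. *In $F^*$, the formula $\mathit{edge}$ defines exactly the edges of $F^H$.*

*If $H$ is long, then $F^*=F$ and no labels are needed.*

If $H$ is local, we take $F^*=F$ and record at each node whether it has a loop and whether it has an edge to its parent. The next two subsections prove the other cases.

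### 4.1 Long Conditions

Call $c\ge1$ a *margin* for a jump $d$ if $(0,d)$ is an edge in the closure of the segment of $\mathbf Z$ from $\min(0,d)-c$ to $\max(0,d)+c$. By Lemma 2.7(3), every sufficiently large $c$ is a margin for $d$.

Fix $e\ge1$ with $1+e\in J$, and a margin $c$ for $1+e$. A node of a forest is *tall* if its height is at least $c$, and *short* otherwise.

**Lemma 4.6.** *Let $\mathrm d(u)\ge c$ and let $v$ be tall. If $F^H$ has a walk from $u$ to $v$ whose length is positive and congruent to $1$ modulo $e$, then $(u,v)$ is an edge of $F^H$.*

*Proof.* Suppose that the length exceeds $1$, and let $w$ be the node reached after $1+e$ steps. A walk of length $c$ ends at $u$, and one starts at $w$. By Lemma 2.7(1), $(u,w)$ is an edge. This shortens the walk by $e$, and we repeat. ∎

Let $F^+$ be $F$ together with all pairs $(u,v)$ such that $\mathrm d(u)\ge c$ and $v$ is a tall proper descendant of $u$ at a distance congruent to $1$ modulo $e$. This graph is MSO-definable in $F$, and $F\subseteq F^+\subseteq F^H$.

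A *marked forest* is a forest with two distinguished nodes, which may coincide. Homomorphisms of marked forests must preserve each of the two marks.

**Lemma 4.7.** *In every infinite sequence $F_1,F_2,\dots$ of finite marked forests, there are $i<j$ with a homomorphism $F_i\to F_j^+$.*

*Proof.* Define the types of short nodes using the marks as labels. There are finitely many such types. From each forest, build a tree that consists of the tall nodes under a new root. Label a tall node $u$ with

- its marks,
- $\min(\mathrm d(u),c+1)$ and $\mathrm d(u)\bmod e$, and
- the set of types of its short children.

Label the new root with a special symbol and the set of types of the short roots. Theorem 2.6 gives $i<j$ and an embedding $f$ of the $i$-th tree into the $j$-th.

Consider an edge $(u,v)$ between tall nodes of $F_i$. Then $f(v)$ is a tall proper descendant of $f(u)$, at a distance congruent to $1$ modulo $e$. If $\mathrm d(u)<c$, both depths are preserved, so $f(v)$ is a child of $f(u)$. Otherwise $\mathrm d(f(u))\ge c$. In both cases $(f(u),f(v))$ is an edge of $F_j^+$. Finally, the labels allow us to extend $f$ to the short nodes, preserving types and hence marks. ∎

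*Proof of Theorem 4.5 for long $H$.* Call a finite marked forest *good* if its marked pair is an edge of its closure. There is a finite set $\mathcal B$ of good forests such that, for every good $F$, some member of $\mathcal B$ has a homomorphism to $F^+$. Otherwise we could choose good forests one after another so as to contradict Lemma 4.7.

Now let $F$ be any forest. We claim that $(x,y)$ is an edge of $F^H$ if and only if some member of $\mathcal B$ has a homomorphism to $(F^+,x,y)$. Such a homomorphism gives the edge by Lemma 2.7(1). Conversely, the edge occurs in the closure of a finite subforest $F_0$ that is closed under ancestors, and $F_0^+\subseteq F^+$. Since $\mathcal B$ is finite, the claim gives an MSO definition. ∎

### 4.2 Layered Conditions

Let $H$ be layered. By Lemma 4.1, each edge of $F^H$ stays in one tree and goes down one level. Call it *new* if it is not an edge of $F$.

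Let $k$ be the least depth of the last common ancestor of the ends of a new edge, over all forests. Choose a finite forest with a new edge $(x_0,y_0)$ that attains $k$. Put $n=\mathrm d(x_0)$, so that $n>k$, and let $c$ be the greatest depth in this forest. As before, *tall* means of height at least $c$.

**Lemma 4.8.** *Let $z$ be a node of depth $k$ in a forest $F$. Let $u,v$ be tall nodes below $z$ with $\mathrm d(u)\ge n$ and $\mathrm d(v)=\mathrm d(u)+1$. Then $(u,v)$ is an edge of $F^H$.*

*Proof.* Let $Y$ be the tree that is a path down to depth $k$, where it forks into two arms that reach depth $c$. Map the chosen finite forest to $Y$, preserving depth. Send the subtree rooted at the ancestor of $y_0$ of depth $k+1$ to the second arm, and everything else to the stem and the first arm. This shows that $Y^H$ has an edge from the node $x$ of depth $n$ on the first arm to the node $y$ of depth $n+1$ on the second.

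It now suffices to find a homomorphism $Y\to F^H$ that sends $x$ to $u$ and $y$ to $v$. We use induction on $\mathrm d(u)$. If $\mathrm d(u)=n$, send the fork to $z$ and the arms through $u$ and $v$. There is room for the arms because $u$ and $v$ are tall.

Otherwise, the parents $u'$ of $u$ and $v'$ of $v$ form an edge $(u',v')$ by induction. Send each node of $Y$ of depth $i<n$ to the ancestor of $u$ at distance $n-i$ from $u$. Continue the first arm through $u$, and the second arm through $v'$ and $v$. ∎

*Proof of Theorem 4.5 for layered $H$.* Call a node *free* if it is tall and has depth greater than $n$. For each node $z$ of depth $k$, add a path of auxiliary nodes $z=z_n\to z_{n+1}\to\cdots$. Detach each free node $v$ below $z$ from its parent, and make it a child of $z_{\mathrm d(v)}$. This is the forest $F^*$, and it satisfies (1). Depth and tallness will always refer to $F$.

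Call the nodes $z_i$ *anchors*. For a node $x$ of $F$ of depth at least $k$, let $a(x)$ be the nearest anchor on the path from the root to $x$ in $F^*$. The distance from $a(x)$ to $x$ is at most $n+c$. If $a(x)=z_i$, then also $|\mathrm d(x)-i|\le n+c$.

The nodes of $F$ of depth greater than $k$ have bounded height in $F^*$. Define their types in $F^*$, with tallness as the only label. Let $\mathrm{tr}(x)$ be the sequence of types on the path from $a(x)$ to $x$, excluding $a(x)$. Let $m(x,y)$ be the number of nodes, other than anchors, that the paths for $x$ and $y$ share.

*Claim.* For $x,y$ below the same $z$, whether $(x,y)$ is an edge of $F^H$ depends only on $a(x)$, $a(y)$, $\mathrm{tr}(x)$, $\mathrm{tr}(y)$ and $m(x,y)$.

Let $x',y'$ have the same data. Define a map $g$ on $F^*$ as follows. It fixes the anchors and the nodes of depth less than $k$. It sends the paths for $x$ and $y$ to the paths for $x'$ and $y'$, which is consistent because $m(x,y)=m(x',y')$. It fixes the other children of anchors, and it is extended downwards so as to preserve types.

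The map $g$ preserves the edges of $F^*$, depth, tallness, and the ancestor of depth $k$. An edge of $F$ that remains in $F^*$ is therefore sent to an edge of $F$. An edge of $F$ into a free node is sent to an edge of $F^H$, by Lemma 4.8. So $g$ is a homomorphism $F\to F^H$. By Lemma 2.7(1), if $(x,y)$ is an edge, then so is $(x',y')$. The claim follows by symmetry.

Label the nodes with their types, and mark the anchors and the auxiliary nodes. Also label each anchor $z_i$ with the set of tuples

$$(j-i,\ \mathrm{tr}(x),\ \mathrm{tr}(y),\ m(x,y))$$

that arise from edges $(x,y)$ of $F^H$ with $a(x)=z_i$ and $a(y)=z_j$. Since $\mathrm d(y)=\mathrm d(x)+1$, the difference $j-i$ is bounded, so the alphabet is finite.

By the choice of $k$, an edge of $F^H$ whose ends are not below a common $z$ is an edge of $F$, and it remains in $F^*$. So two nodes of $F$ form an edge of $F^H$ exactly when they form an edge of $F^*$ or their tuple is listed at the anchor of the first. This condition is first-order. ∎

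**Remark 4.9.** In the layered case, $\mathit{edge}(x,y)$ inspects only $x$, $y$ and their ancestors in $F^*$. On any subforest of $F^*$ that is closed under ancestors, it therefore defines the corresponding restriction of $F^H$.

## 5 Translations through Trees

### 5.1 The General Upper Bound

Suppose that we are given a finite alphabet, whose letters say among other things which nodes are auxiliary, and MSO formulas $\mathit{edge}_\alpha(x,y)$ that hold only of non-auxiliary nodes. A countable labelled tree with a valuation then *presents* the model whose states are its non-auxiliary nodes and whose relations are defined by the $\mathit{edge}_\alpha$. We require the root not to be auxiliary.

**Lemma 5.1.** *For every Horn logic $\mathbf L$, the alphabet and the formulas can be chosen so that every model $\mathcal T^{\mathbf L}$ is presented by a tree with the same root as $\mathcal T$.*

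*Proof.* Apply Theorem 4.5 to each $F_\alpha$, and take the union of the forests $F_\alpha^*$, keeping their auxiliary nodes disjoint. A node of $\mathcal T$ other than the root has a parent in exactly one $F_\alpha$, and so in exactly one $F_\alpha^*$. Following parents in that forest leads to a proper ancestor of the node in $\mathcal T$. Every auxiliary node has one parent and lies below a node of $\mathcal T$. So the union is a tree.

Label each node with the agent of its incoming edge, with whether it is auxiliary, and with its labels in the forests $F_\alpha^*$. Each $F_\alpha^*$ is then definable in the tree, and hence so is $F_\alpha^{H_\alpha}$. ∎

For finite trees, the next lemma is due to Bloem and Engelfriet [BE97]. We include the argument because our trees are infinite.

**Lemma 5.2.** *Every MSO-definable binary relation on binary trees is defined by a program over $0,1,0^-,1^-$ and tests for finitely many MSO-definable properties of nodes.*

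*Proof.* Take a parity automaton that accepts a tree with two marked nodes $x,y$ exactly when they are related. At each node $u$, record the following MSO-definable information about the unmarked tree:

- the label of $u$, and which children it has;
- for each child, the states from which its subtree is accepted;
- the states that a run outside the subtree of $u$ can assign to $u$, while accepting on all branches that avoid $u$.

The simple path from $x$ to $y$ is finite, so every infinite branch eventually leaves it. The marked tree is therefore accepted exactly when transitions can be chosen along this path that agree with one another and with the records. Here the records for children are used for the subtrees that hang off the path, and the last record is used at the top of the path.

A finite word automaton can guess these transitions while it reads the moves and the records along the path. It can also check that the path is simple, that is, that it goes up and then down without returning to the child it came from. Kleene's theorem turns this automaton into a program. ∎

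We encode a countable tree as a binary tree by ordering the children of each node, and using $0$ for the first child and $1$ for the next sibling. The parent relation is MSO-definable in the encoding.

**Lemma 5.3.** *For every Horn logic $\mathbf L$ there is a polynomial-time map from formulas $\varphi$ to two-way formulas $\varphi^*$ of size $O(|\varphi|)$ such that:*

1. *if the root of a binary tree satisfies $\varphi^*$, then $\varphi$ is $\mathbf L$-satisfiable;*
2. *if a tree presents an $\mathbf L$-model in which its root satisfies $\varphi$, then each encoding of the tree, with suitable additional labels, satisfies $\varphi^*$ at the root.*

*Proof.* Rewrite each $\mathit{edge}_\alpha$ for encodings, and let $\pi_\alpha$ be the program given by Lemma 5.2, with fresh propositional variables for its tests. One MSO sentence can say that the binary tree encodes a labelled tree, that the test variables have their intended values, and that the presented relations satisfy the conditions $H_\alpha$. By Theorem 2.5, this sentence is equivalent to a $\mu$-calculus formula $\theta$.

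Put $\varphi^*=\theta\land\varphi[\pi]$. When $\theta$ holds, the second conjunct evaluates $\varphi$ in the presented model. Neither $\theta$ nor the programs depend on $\varphi$. ∎

**Theorem 5.4.** *For every Horn logic $\mathbf L$, $\mathbf L$-satisfiability is in EXP. It is EXP-complete whenever two agents have only connected clauses and each of them has an edge in some $\mathbf L$-model.*

*Proof.* By Lemmas 2.8, 5.1 and 5.3, $\varphi$ is $\mathbf L$-satisfiable if and only if $\varphi^*$ holds at the root of some binary tree. Theorem 2.4(2) decides this in exponential time. Hardness is Proposition 3.3. ∎

A formula $\psi$ holds at all states of some $\mathbf L$-model exactly when $\mathsf{Inv}(\psi)$ is $\mathbf L$-satisfiable. So the theorem covers both local and global satisfiability of recursion-free formulas.

### 5.2 Clauses with Equality

With equality, clauses can express functional relations and nominals. Bonatti and Peron [BP04] showed that these lead to undecidability in combination with converse and fixed points. The following is an adaptation of that idea.

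**Proposition 5.5.** *If clauses may contain equality, there is a five-agent logic with undecidable satisfiability in which every clause mentions only one relation.*

*Proof.* Require $R_s$ and $R_t$ to be injective partial functions, and $R_{m_1}$ and $R_{m_2}$ to be symmetric partial functions. Require also that at most one state has an $R_o$-successor. These are Horn conditions with equality. Write $\mathit{end}$ for $\langle o\rangle\mathtt{tt}$. For $r\in\{s,t\}$, an *$r$-state* is a state that satisfies $\neg\mathit{end}\land\mu X.(\mathit{end}\lor\langle r\rangle X)$.

Take an instance of Post's correspondence problem, given by nonempty words $f_1(i),f_2(i)$ for finitely many indices $i$. Use propositional variables for the indices and the letters, and one more variable $q$. Write a formula that says the following, for both $j=1$ and $j=2$.

1. Each reachable state carries exactly one index and one letter. If it satisfies $\mathit{end}$, it has no $s$- or $t$-successor.
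2. Each reachable $s$-state with index $i$ has an $m_j$-partner, which begins a $t$-path of $t$-states that spells $f_j(i)$. No other state of that path has an $m_j$-partner, and the next state has one or satisfies $\mathit{end}$. Any $m_j$-partner of a reachable $t$-state is an $s$-state.
3. The initial state is an $s$-state. Its $m_j$-partner satisfies $q$, and no later state on the $t$-path from that partner does.
4. The initial state satisfies $\mu X.([s]X\land[t]X\land[m_j][s]X\land[m_j][t]X)$.

A solution gives a model. It consists of an $s$-path of indices and a $t$-path of letters that lead to a common end state, with $m_j$ joining each index to the first letter of its block. Item 4 holds because these links do not cross.

Conversely, take a model. By injectivity, all $s$-states lie on one $s$-path to the end state, and all $t$-states lie on one $t$-path. Let $a_1,\dots,a_n$ be the $s$-states from the initial state onwards, with indices $i_1,\dots,i_n$. By item 3, the two partners of $a_1$ coincide. Let $b_1,\dots,b_N$ be the $t$-states from that partner onwards.

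An $m_j$-link at one of the states $a_1,\dots,a_n$ cannot cross another $m_j$-link between the two paths, since a crossing gives a cycle that violates item 4. So the states among $b_1,\dots,b_N$ that have an $m_j$-partner are exactly the partners of $a_1,\dots,a_n$, in this order. By item 2, $b_1,\dots,b_N$ spell $f_j(i_1)\cdots f_j(i_n)$ for both values of $j$. ∎

## 6 The Case of One Agent

In this section $\mathbf L$ has one agent, with Horn condition $H$. We call $H$ *bounded* if $\mathbf Z^H$ violates a negative clause. If $H$ is not bounded, then $F^H$ satisfies $H$ for every forest $F$, by Lemma 2.7(2).

**Theorem 6.1.** *If $H$ is bounded, then $\mathbf L$-satisfiability is NP-complete. Otherwise it is*

1. *NP-complete if $H$ is long and has a negative jump;*
2. *PSPACE-complete if $H$ is layered, or is long and has no negative jump;*
3. *EXP-complete if $H$ is local.*

Among the classical logics, case 1 contains those with $5$ or with both $B$ and $4$. Case 2 contains $\mathbf{K4}$, $\mathbf{D4}$ and $\mathbf{S4}$. So the theorem extends the bounds of [DL13, AAAFI24] for these logics.

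For the upper bounds, we prune the tree $\mathcal T$ of Lemma 2.8. Call a tree *$(b,K)$-thin* if each node has at most $b$ children, and we can prefer at most one child of each node so that every branch makes at most $K$ steps to children that are not preferred.

**Lemma 6.2.** *Suppose that every $\mathbf L$-satisfiable $\varphi$ holds at the root of a $(b,K)$-thin tree that presents an $\mathbf L$-model, where $b$ and $K$ are fixed polynomials in $|\varphi|$. Then $\mathbf L$-satisfiability is in PSPACE.*

*Proof.* Encode the tree with preferred children first. Every node of the encoding is then a word with at most $bK$ ones. Take the automaton of Theorem 2.4(2) for $\varphi^*$. Let $A(q,j)$ mean that it accepts, from state $q$, some tree whose nodes have at most $j$ ones. By Lemma 5.3, it suffices to decide $A(q,bK)$ for the initial states $q$.

To decide $A(q,j)$, guess the labels and transitions along the leftmost branch, one at a time. Whenever a transition sends a state $q'$ to a right child, require $j\ge1$ and check $A(q',j-1)$ recursively. Accept when the branch ends, or when it closes a cycle of states that satisfies the parity condition. By Savitch's theorem, each level of the recursion needs polynomial space, and there are $bK+1$ levels. ∎

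**Lemma 6.3.** *If $H$ is layered, then $\mathbf L$-satisfiability is in PSPACE. If $H$ is long and has a negative jump, then it is in NP.*

*Proof.* In the layered case, take $k,n,c$ from Section 4.2. In the long case, let $-d$ be a negative jump, let $c$ be a margin for both $1+e$ and $-d$, and put $k=n=c+ed$.

In both cases, call a node of $\mathcal T$ *free* if it is tall and has depth greater than $n$. Put two free nodes in the same *batch* if they have the same ancestor of depth $k$, and their depths are equal (in the layered case) or congruent modulo $e$ (in the long case).

*Claim.* If $u$ has a free child, then in $\mathcal T^{\mathbf L}$ it has an edge to every node $v$ in the batch of that child.

In the layered case this is Lemma 4.8. In the long case, every tall node of depth at least $c+d$ has an edge to its ancestor at distance $d$. Starting from $u$, follow such edges in groups of $e$ until the depth is at most $k$. We are then at a proper ancestor of $v$, and we walk down to $v$. If we used $g$ groups, the walk has length $ge+ged+\mathrm d(v)-\mathrm d(u)$, which is congruent to $1$ modulo $e$. Lemma 4.6 proves the claim.

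Now modify the evaluation game on $\mathcal T^{\mathbf L}$. At $(u,\Diamond\psi)$, Verifier either moves to a child that is not free, or moves to a new position $(U,\psi)$, where $U$ is a batch that contains a child of $u$. From there she moves to $(v,\psi)$ for any $v\in U$. The new positions have no effect on the parity condition. She wins from the root by imitating $\sigma$, so she has a positional winning strategy. This strategy chooses at most $|\varphi|$ nodes in each batch.

Let $S$ be the least set that contains the root and the chosen nodes, and is closed under taking children that are not free. The restriction of $\mathcal T^{\mathbf L}$ to $S$ is an $\mathbf L$-model. By the claim, the strategy gives legal moves in this model, so its root satisfies $\varphi$.

In the long case there are at most $e|\varphi|^k$ batches. Every node of $S$ has depth at most $n$, or lies at distance at most $c$ below a chosen node or a node of depth $n$. So $S$ has polynomial size. An NP algorithm guesses such a model and a positional strategy, and checks them.

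In the layered case, $S$ and the auxiliary nodes form a subtree of $\mathcal T^*$ that is closed under ancestors. By Remark 4.9, it presents the restricted model. If we prefer auxiliary children, it is $(|\varphi|+1,\,n+c+1)$-thin, and Lemma 6.2 applies. ∎

The last upper bound adapts the choice of deepest witnesses that is familiar from transitive logics and is used in [AAAFI24]. We cannot assume a finite model here, since negative clauses may forbid cycles.

**Lemma 6.4.** *If $H$ is long and has no negative jump, then $\mathbf L$-satisfiability is in PSPACE.*

*Proof.* If $d\in J$, the walk $0,d,d+1,\dots,d+e$ in $\mathbf Z^H$ has length $1+e$, so $d+e\in J$. Thus $J$ is unbounded and nonnegative. By Lemma 4.1, every edge in the closure of a forest leads from a node to a node below it.

Choose a positive jump in each residue class modulo $e$ that meets $J$. Let $d_{\max}$ be the largest of them, and let $c$ be a margin for all of them and for $1+e$. Then:

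> (∗) If $\mathrm d(u)\ge c$, and $w$ is a tall descendant of $u$ whose distance from $u$ is at least $d_{\max}$ and congruent to a jump, then $(u,w)$ is an edge of the closure.

Indeed, write the distance as $d+ie$, where $d$ is a chosen jump. Lemma 4.6 replaces the first $1+ie$ steps by one edge. This leaves a walk of length $d$, to which Lemma 2.7(1) applies.

**Pruning.** Take $\mathcal T$, $\mathrm{tp}$ and $\sigma$ from Lemma 2.8. Let

$$P(u)=\{(\mathrm d(y)\bmod e,\ \psi)\mid y\text{ is tall and below }u,\ \psi\in\mathrm{tp}(y)\}.$$

These sets can only shrink along a branch. Call a child $v$ of $u$ *steady* if $\mathrm d(u)\ge c$, $v$ is tall, and $P(v)=P(u)$. A branch makes at most $K=2c+e|\varphi|$ steps that are not steady. Let $\mathrm{St}(u)$ be the set of nodes reached from $u$ by zero or more steady steps.

The *colour* of $u$ consists of

- $\mathrm d(u)\bmod e$ and $\mathrm{tp}(u)$;
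- the set of diamond formulas in $\mathrm{tp}(u)$ for which $\sigma$ moves to a child that is not steady;
- the union of the sets $P(v)$ over the children $v$ that are not steady.

We build a subtree $\mathcal T'$ from paths of steady steps, which we call *spines*. One spine starts at the root. A new spine starts at every non-steady child of a node on a spine. The spine from a node $s$ is chosen as follows.

- If some node of $\mathrm{St}(s)$ has no steady child, the spine is the path to such a node.
- Otherwise, choose $r\in\mathrm{St}(s)$ so that the set $C$ of colours in $\mathrm{St}(r)$ is minimal. For every $u\in\mathrm{St}(r)$, the set of colours in $\mathrm{St}(u)$ is then also $C$. The spine goes to $r$ and continues forever, visiting each colour of $C$ infinitely often. Its *tail* is the part from $r$ onwards.

The nodes on spines are *kept*, and they form $\mathcal T'$. This tree is $(|\varphi|,K)$-thin. The relation of $\mathcal T'^{\mathbf L}$ is contained in that of $\mathcal T^{\mathbf L}$, so $\mathcal T'^{\mathbf L}$ is an $\mathbf L$-model, and by Theorem 4.5 it is presented by $\mathcal T'$.

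A kept node that has a tall child keeps a tall child, and a kept node without tall children keeps its whole subtree. Hence kept tall nodes remain tall in $\mathcal T'$, and Lemma 4.6 applies to them in $\mathcal T'^{\mathbf L}$.

We prove two claims. Each is proved spine by spine, by downward induction on the number of non-steady steps above the spine. Thus we may assume the claim for the *side nodes* of the current spine, that is, the kept nodes below a non-steady child of one of its nodes.

**Claim 1.** *If $u$ is kept and $(i,\psi)\in P(u)$, then some kept tall node $y$ below $u$ has $\mathrm d(y)\equiv i\pmod e$ and $\psi\in\mathrm{tp}(y)$.*

The set $P$ is constant along a spine. If the spine is finite, the pair comes from its last node or belongs to $P(v)$ for a child $v$ of that node. Such a child is a side node, and we are done.

If the spine is infinite, the pair comes from some node $y$ below $r$. Let $w$ be the last node of $\mathrm{St}(r)$ on the path to $y$, and let $w'$ be a tail node below $u$ with the colour of $w$. If $y=w$, then $w'$ is the required node. Otherwise, by the last component of the colour, the pair belongs to $P(v)$ for a non-steady child $v$ of $w'$. Again $v$ is a side node.

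**Claim 2.** *If $u$ is kept and $\psi\in\mathrm{tp}(u)$, then Verifier wins from $(u,\psi)$ in $\mathcal T'^{\mathbf L}$.*

We begin with the tail of an infinite spine. Along with the real position $(u',\psi)$ on the tail, Verifier maintains a virtual position $(u,\psi)$ in $\mathcal T^{\mathbf L}$, where $u\in\mathrm{St}(r)$ has the colour of $u'$. Initially the two positions coincide. Non-modal moves are made in both plays, with $\sigma$ at $u$ deciding disjunctions. The literals in $\mathrm{tp}(u)=\mathrm{tp}(u')$ hold at both nodes.

- Suppose that $\psi=\Diamond\chi$, and let $w$ be the child of $u$ that $\sigma$ chooses. If $w$ is not steady, then by the colour, $\sigma$ also chooses a non-steady child at $u'$. Verifier moves to this side node and wins. If $w$ is steady, she moves to a later tail node $w'$ with the colour of $w$. This is legal by Lemma 4.6. The virtual play moves to $w$.
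- Suppose that $\psi=\Box\chi$, and Refuter moves to $w'$. This is also a move in $\mathcal T^{\mathbf L}$, so $\chi\in\mathrm{tp}(w')$. If $w'$ is a side node, Verifier wins. Otherwise $w'$ is on the tail, and $\mathrm d(w')-\mathrm d(u')\in J$. Choose $w\in\mathrm{St}(u)$ with the colour of $w'$, at distance at least $d_{\max}$ from $u$. By (∗), the virtual Refuter can move to $w$.

A real play that stays on the tail forever has the same sequence of formulas as a play of $\sigma$, so Verifier wins it.

Only finitely many nodes of the spine remain, and we treat them from the bottom up. At such a node $u$, Verifier follows $\sigma$ as long as the play stays at $u$. If it stays there for good, she wins because $\sigma$ does. If Refuter moves to a proper descendant, she wins by what we have already proved.

Finally, suppose that $\sigma$ answers $\Diamond\chi$ by moving to a child $v$. If $v$ is kept, she moves there. If not, then $v$ is steady, and the kept steady child $v'$ of $u$ has $P(v')=P(v)$. Claim 1 gives a kept tall node $y$ below $v'$ with $\chi\in\mathrm{tp}(y)$ and $\mathrm d(y)\equiv\mathrm d(u)+1\pmod e$. She moves to $y$, which is legal by Lemma 4.6. This proves Claim 2.

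So the root of $\mathcal T'^{\mathbf L}$ satisfies $\varphi$, and Lemma 6.2 applies. ∎

*Proof of Theorem 6.1.* If $H$ is bounded, then by Lemma 2.7 there is a bound on the length of walks in $\mathbf L$-models. The tree of Lemma 2.8 then has polynomial size, which gives membership in NP. The other upper bounds are Lemmas 6.3 and 6.4 and Theorem 5.4.

NP-hardness comes from propositional logic. For the other lower bounds, $H$ is not bounded. The models we construct are serial, so the arguments apply whether or not $\mathbf L$ requires seriality.

If $H$ is local, map a $\mu$-calculus formula $\varphi$ to $\varphi[\kappa_3]$. Given a tree model of $\varphi$, mark each node with its depth modulo $3$, attach unmarked infinite paths to the leaves, and take the closure. The closure adds only loops and reversed edges, so $\kappa_3$ defines the original tree. Conversely, any model of $\varphi[\kappa_3]$ gives a model of $\varphi$.

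If $H$ is long and has no negative jump, map a recursion-free formula $\varphi$ of modal depth $h\ge1$ to $\varphi[\kappa_{h+2}]$. Start from a tree model of height at most $h$, mark each node with its depth, and proceed in the same way. Every edge of the closure leads to a node below its source, so $\kappa_{h+2}$ again defines the original tree.

If $H$ is layered, describe the configurations of a deterministic polynomial-space machine by variables $p_1,\dots,p_r$. Let the propositional formula $\theta_i$ give the next value of $p_i$, with halting configurations repeated forever. Let $\mathit{init}$ and $\mathit{rej}$ describe the initial and the rejecting configurations. Consider

$$\mathit{init}\land\mathsf{Inv}\Big(\neg\mathit{rej}\land\Diamond\mathtt{tt}\land\bigwedge_i\big((\theta_i\land\Box p_i)\lor(\neg\theta_i\land\Box\neg p_i)\big)\Big).$$

Every model of this formula contains the run of the machine, which then does not reject. Conversely, a run that does not reject is a model on an infinite path. This path is its own closure, because $J=\{1\}$, and so it is an $\mathbf L$-model. ∎

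## 7 Conclusions

The table summarizes the complexity of satisfiability. The last three rows assume that $H$ is not bounded.

| Agents | Conditions | Complexity | Reference |
|---|---|---|---|
| any number | Horn | in EXP | Theorem 5.4 |
| at least 2 | classical, also over finite models | EXP-complete | Corollary 3.4 |
| at least 2 | Horn, with two agents that have connected clauses and admit edges | EXP-complete | Theorem 5.4 |
| 1 | bounded | NP-complete | Theorem 6.1 |
| 1 | long, with a negative jump | NP-complete | Theorem 6.1 |
| 1 | layered, or long with no negative jump | PSPACE-complete | Theorem 6.1 |
| 1 | local | EXP-complete | Theorem 6.1 |

Agents whose relation is always empty can be removed from a formula. So the table gives the exact complexity of every Horn logic whose clauses are connected.

None of the three restrictions on the clauses can simply be dropped from Theorem 5.4. Undecidability arises for universal sentences that are not Horn and for Horn clauses that mix two relations [MOK15]. By Proposition 5.5, it also arises for clauses with equality.

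**Open problems.** We have treated finite satisfiability only for classical logics, and we do not know whether it is in EXP for all Horn logics. With several agents and disconnected clauses, we have not determined exactly when the complexity falls below EXP. Proposition 5.5 uses fixed points, so it does not settle the recursion-free case with equality. Finally, our use of Kruskal's theorem gives no useful bound on how the running time depends on the logic.
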